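# Model collapse is avoidable in every dominated model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generative model that is retrained on a corpus containing its own output can drift away from the law of the real data, even if the real data are never discarded. Known guarantees against this model collapse cover special or regular parametric families, and maximum likelihood can collapse in other families. We show that collapse can be avoided in every dominated model, by proper learners that see only the unordered corpus. A deterministic learner is consistent in total variation, uniformly over all generations, with no further assumption. For any metric loss, if some estimator has error at most $\varepsilon$ from $n$ real observations, then a learner started from the same $n$ observations has error at most $2\varepsilon$ at each generation and at most $4\varepsilon$ at all generations simultaneously, with comparable probability. The factor 2 is optimal. Finally, minimum distance estimators satisfy a sharp oracle inequality over all generations, under misspecification and with fresh real data interleaved arbitrarily.

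## 1 Introduction

Generative models are trained on corpora that increasingly contain the output of earlier models. The resulting feedback can destroy the fit to the real data, a phenomenon known as *model collapse* (Shumailov et al., 2024; Alemohammad et al., 2024). If each generation discards the old data, even Gaussian maximum likelihood collapses. If the data accumulate instead, the error stays bounded in linear regression (Gerstgrasser et al., 2024), in exponential families (Dey and Donoho, 2024) and in smooth parametric models (Barzilai and Shamir, 2025). Accumulation is not a general remedy, however. Barzilai and Shamir also construct families in which maximum likelihood is consistent on real data and yet collapses when synthetic data accumulate. Their examples leave open whether the fault lies with the family or with the estimator. *Which families can be learned without collapse, and at what statistical price?* The goal of this paper is to answer both parts of this question.

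The difficulty is that the learner cannot tell which observations are real. Its input is a dependent sample from a mixture of its own earlier outputs, and in a non-convex model this mixture lies outside the model. A guarantee for independent data says nothing about such an input, and small errors may add up over infinitely many generations. Our approach is to generate data only from the set of parameters that the current corpus supports most strongly. Such data cannot, on average, raise the support for any other set relative to this leading set. The relative support for the wrong parameters is therefore a nonnegative supermartingale, and one bound on the real data controls all later generations.

Section 2 describes the problem and earlier results, and Section 3 defines the learners. Section 4 contains the theory. We show that every dominated family can be learned without collapse (Theorem 1), and that the minimax rate is preserved in any metric with no loss in sample size (Theorem 2). Under a polynomial tail bound, the learner need not know the number of real observations (Theorem 3). A loss of a factor 2 in accuracy is unavoidable (Theorem 4). Theorem 5 treats misspecification and fresh real data. Section 5 gives examples, Section 6 concludes, and all proofs are in the Appendix.

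## 2 Setup and background

### 2.1 Problem setup

Let $\{P_\theta:\theta\in\Theta\}$ be a model on a measurable space $\mathbb X$. A *learner* assigns to each finite sample $X^N=(X_1,\ldots,X_N)$ a possibly random element of $\Theta$, whose law does not depend on the order of the sample. Any randomization is drawn afresh at each use.

A *schedule* is a sequence of integers $n=N_0<N_1<\cdots$. Given a true value $\theta^\star$, recursive training proceeds as follows.

1. The real observations $X_1,\ldots,X_n$ are drawn independently from $P_{\theta^\star}$.
2. At generation $t\ge0$, the learner maps the corpus $X^{N_t}$ to $\theta_t$.
3. The synthetic observations $X_i$, $N_t<i\le N_{t+1}$, are drawn independently from $P_{\theta_t}$ and added to the corpus.

The schedule $N_t=(t+1)n$ gives the workflow of Gerstgrasser et al. (2024), Dey and Donoho (2024) and Barzilai and Shamir (2025). We write $\mathsf P_{\theta^\star}$ for the law of the whole process, and $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$.

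The learner has no memory and no time stamps, so it cannot simply keep its first fit. It is also proper, so it cannot leave the model in order to mark its output. Maximum likelihood obeys the same restrictions.

### 2.2 Earlier results

Dey and Donoho (2024) show that, in exponential families, accumulation inflates the asymptotic variance by a factor at most $\pi^2/6$. They fix the generation and let $n\to\infty$. The closest work to ours is that of Barzilai and Shamir (2025). They assume a $k$-dimensional model with common support, sub-Gaussian scores, bounded second and third log-density derivatives and nonsingular information. They show that a root of the likelihood equation at generation $T$ has error $O(\sqrt{\log(k/\delta)/n})$ with probability $1-\delta$, provided that
$$n\gtrsim(1+\log T)^2\log^2(kT/\delta).$$
They also exhibit a family in which maximum likelihood is consistent in total variation but collapses eventually, for every $n$.

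A second line of work assumes that real data keep arriving. Kanabar and Gastpar (2025) treat discrete distributions, and Turgeman and Tirer (2026) treat Gaussians. Amin et al. (2026) study mean estimation and classification, and improve on empirical risk minimization by using the order of the batches or the earlier models. Wang, Niu and Li (2026) obtain nonparametric rates for convex classes when a fixed positive fraction of every batch is real. None of these results covers a general family with a fixed real sample.

## 3 Learners for recursive training

In Sections 3.1 and 3.2, the model has densities $p_\theta$ with respect to a probability measure $\lambda$. The set $\Theta_0\subseteq\Theta$ is countable and dense in the model in total variation, and $\pi$ is a prior with positive mass at every point of $\Theta_0$.

### 3.1 Penalized contrast

We replace the density by the bounded, strictly positive function
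$$
k_\theta(x)=\frac{1+p_\theta(x)}{2+p_\theta(x)}\,
\exp\Big\{-\int\log\frac{(2+p_\theta)^2}{1+p_\theta}\,d\lambda\Big\},
\tag{1}
$$
and put $K_N(\theta)=\prod_{i\le N}k_\theta(X_i)$. The *contrast learner* returns the first maximizer of $\pi(\theta)K_N(\theta)$ in a fixed enumeration of $\Theta_0$. A maximizer exists because $0<k_\theta\le1$.

This is a minimum complexity estimator in the sense of Barron and Cover (1991). The criterion is the logistic contrast of Gutmann and Hyvärinen (2012), applied to $1+p_\theta$. The shift by 1 prevents a single observation from excluding a candidate.

### 3.2 Posterior sampling

Let $L_N(\theta)=\prod_{i\le N}p_\theta(X_i)$, and let $\Pi_N(\theta)\propto\pi(\theta)L_N(\theta)$ be the posterior that treats the whole corpus as real. The *posterior learner* returns a draw from $\Pi_N$. Its synthetic data follow the predictive distribution, so the posterior evolves as a martingale. This fact goes back to Doob (1949). It underlies the analysis of iterated learning in Griffiths and Kalish (2007) and the predictive resampling of Fong, Holmes and Walker (2023).

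Posterior draws occasionally fall in the tails, and there are infinitely many generations. To control them all, we restrict the prior to a set chosen by the data. Given a pseudo-metric $d$ and $\varepsilon>0$, let
$$
\hat A_N\in\arg\max\{\Pi_N(A):A\subseteq\Theta_0,\ \operatorname{diam}_d(A)\le2\varepsilon\}.
\tag{2}
$$
The *centered learner* returns a draw from $\Pi_N(\cdot\mid\hat A_N)$. The maximum in (2) is attained, because the admissible sets form a compact subset of $\{0,1\}^{\Theta_0}$ on which $\Pi_N$ is continuous. We take the lexicographically first maximizer, which is measurable.

Balls of maximal posterior mass were used for point estimation by Ghosal, Ghosh and van der Vaart (2000), and priors centered by the data were studied by Martin and Walker (2019). Here the centering keeps the training loop stable.

### 3.3 Minimum distance

Let $\phi$ map $\mathbb X$ into the unit ball of a normed space $E$. Write $Q\phi=\int\phi\,dQ$ and $\rho(P,Q)=\|P\phi-Q\phi\|$. We consider two cases, each with a constant $D$ and a smoothed norm $\psi_a$, $a>0$.

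- **(H)** $E$ is a separable Hilbert space, $D=1$, and $\psi_a(z)=(\|z\|^2+a^2)^{1/2}$.
- **(F)** $E=\mathbb R^J$ with the maximum norm, $D=1+\log(2J)$, and $\psi_a(z)=(a/D)\log\sum_j2\cosh(Dz_j/a)$.

Put
$$F_N(Q)=\psi_{\sqrt{DN}}\Big(\sum_{i\le N}\{\phi(X_i)-Q\phi\}\Big).$$
A *minimum distance learner* is any learner whose output $\theta$ satisfies
$$
F_N(P_\theta)\le\inf_{\vartheta\in\Theta}F_N(P_\vartheta)+N^{-1/2}.
\tag{3}
$$
A measurable choice exists because $E$ is separable. Case (H) includes the minimum MMD (maximum mean discrepancy) estimator of Briol et al. (2019) and Chérief-Abdellatif and Alquier (2022). Case (F) is a smoothed form of the estimator of Yatracos (1985).

### 3.4 Computation

The contrast learner needs only a finite search, since a candidate whose prior mass is below the best criterion value found so far cannot win. In case (H), the minimum distance learner is an estimator already in use. The priors in Theorems 2 and 3 come from an infinite construction, and we make no claim that they can be computed efficiently.

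## 4 Theoretical properties

### 4.1 Setup and conditions

Theorems 1–3 need only one condition on the model.

**Condition 1.** The $\sigma$-field on $\mathbb X$ is countably generated, and the model is dominated by a $\sigma$-finite measure.

We may then take the dominating measure $\lambda$ to be a probability. The space $L_1(\lambda)$ is separable, so a set $\Theta_0$ as in Section 3 exists.

The loss $d$ is any pseudo-metric on a set containing $\Theta$. An *estimator* is a rule for independent data with values in that set, such that its distance to each $\theta$ is measurable. It need not be proper or symmetric. We also define
$$
h(u)=\int_0^1\min(1,u/v)\,dv ,
$$
so that $h(u)=u\log(e/u)$ for $u\le1$ and $h(u)=1$ for $u\geq 1$. This function is concave and nondecreasing.

### 4.2 Consistency over all generations

The first result shows that no dominated family forces collapse.

**Theorem 1.** *Under Condition 1, the contrast learner has the following property. For every $\theta^\star\in\Theta$ and $\varepsilon>0$ there are $C,c>0$ such that, for every $n$ and every schedule,*
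$$
\mathsf P_{\theta^\star}\Big\{\sup_{t\ge0}\mathrm{TV}(P_{\theta_t},P_{\theta^\star})>\varepsilon\Big\}\le Ce^{-cn}.
$$

The learner is deterministic and does not depend on $n$, $\varepsilon$ or the schedule. The theorem applies in particular to the family of Barzilai and Shamir (2025) in which maximum likelihood collapses for every $n$. The collapse there is due to the estimator.

### 4.3 Minimax rates

The constants in Theorem 1 depend on $\theta^\star$, as they must in such generality. The next result shows that any uniform guarantee for real data carries over to recursive training.

**Theorem 2.** *Assume Condition 1. Fix $n$, $\varepsilon>0$ and $\delta\in(0,1)$, and suppose that a possibly randomized estimator $\hat\theta$ satisfies*
$$
\sup_{\theta\in\Theta}P_\theta^n\{d(\hat\theta,\theta)>\varepsilon\}\le\delta .
\tag{4}
$$
*Then there is a prior for which the centered learner satisfies, for every $\theta^\star\in\Theta$ and every schedule with $N_0=n$,*

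*(a) $\ \sup_{t\ge0}\mathsf P_{\theta^\star}\{d(\theta_t,\theta^\star)>2\varepsilon\}\le4\delta\log(e/\delta)$;*

*(b) $\ \mathsf P_{\theta^\star}\{\sup_{t\ge0}d(\theta_t,\theta^\star)>4\varepsilon\}\le4\delta\log(e/\delta)$.*

Let $n_{\rm iid}(\varepsilon,\delta)$ be the least $n$ for which (4) can hold. Let $n_{\rm rec}(\varepsilon,\delta)$ be the least $n$ for which some learner keeps all generations within $\varepsilon$ of the truth with probability at least $1-\delta$, for every $\theta^\star$ and every schedule. Since $\theta_0$ is itself an estimator, Theorem 2 gives
$$
n_{\rm rec}\big(4\varepsilon,\,4h(\delta)\big)\le n_{\rm iid}(\varepsilon,\delta)\le n_{\rm rec}(\varepsilon,\delta).
$$
No smoothness, entropy or compactness is assumed, and the number of generations does not appear.

The learner in Theorem 2 depends on $n$. This dependence can be removed when the failure probabilities are polynomially small.

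**Theorem 3.** *Assume Condition 1. Suppose that non-randomized estimators $\hat\theta_N$ and a nonincreasing sequence $\varepsilon_N$ satisfy*
$$
\sup_{\theta\in\Theta}P_\theta^N\{d(\hat\theta_N,\theta)>\varepsilon_N\}\le CN^{-5},\qquad N\ge1.
\tag{5}
$$
*Then there are a single prior and a constant $C'$ such that the posterior learner satisfies, for every $\theta^\star$, every $n$ and every schedule,*
$$
\mathsf P_{\theta^\star}\Big\{\sup_{t\ge0}d(\theta_t,\theta^\star)>2\varepsilon_n+2\varepsilon_{n^2}\Big\}\le C'/n .
$$

For polynomial rates the radius is $(2+o(1))\varepsilon_n$. A guarantee at constant confidence can be converted into (5) by the usual majority vote over $O(\log N)$ blocks. This costs a factor 3 in the radius and a logarithmic factor in the sample size.

Recursive training does have a price, and the constant in Theorem 2(a) cannot be improved.

**Theorem 4.** *For every $\eta\in(0,1)$ there are $n$, $\varepsilon>0$ and a finite model on a finite sample space with the following properties, for $d=\mathrm{TV}$.*

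*(a) A proper estimator satisfies (4) with $\delta=\eta$.*

*(b) If $N_1=2n$, then for every learner there are $\theta^\star$ and $t\in\{0,1\}$ such that*
$$\mathsf P_{\theta^\star}\{d(\theta_t,\theta^\star)\ge(2-\eta)\varepsilon\}\ge1/6.$$

### 4.4 Misspecification and fresh data

Now let the real data have an arbitrary law $P^\star$, which need not belong to the model. In the *open workflow*, the first model is fitted to $n$ real observations. An adversary who sees the whole past then decides whether each new observation is drawn from $P^\star$ or from the latest model, and also decides when to retrain. Condition 1 is not needed here.

**Theorem 5.** *In cases (H) and (F), for every model, every $P^\star$, every $n$ and every adversary, a minimum distance learner satisfies*
$$
\sup_{t\ge0}\rho(P_{\theta_t},P^\star)\le\inf_{\theta\in\Theta}\rho(P_\theta,P^\star)+19\sqrt{D/n}+8\sqrt{\log(1/\delta)/n}
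$$
*with probability at least $1-\delta$.*

The leading constant is 1, so the approximation error is paid only once, however many generations are trained.

## 5 Examples

**Log-concave densities.** The class of log-concave densities on $\mathbb R$ is infinite-dimensional and non-convex. Its minimax squared Hellinger risk is of order $n^{-4/5}$ (Kim and Samworth, 2016). By Markov's inequality and Theorem 2, some learner keeps every generation within Hellinger distance $C_\delta n^{-2/5}$ of the truth, with probability at least $1-\delta$.

**Gaussian mixtures.** Consider mixtures of $k\ge 2$ Gaussians on $\mathbb R^m$ with arbitrary means and nonsingular covariances. The likelihood is unbounded, so the maximum likelihood estimator does not exist. Up to logarithmic factors, $km^2/\varepsilon^2$ real observations are necessary and sufficient for total variation error $\varepsilon$ (Ashtiani et al., 2020). By Theorem 2, the same number suffices for all generations.

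**Implicit generators.** Take any class of generators and any kernel bounded by 1 with a separable feature space. By Theorem 5, minimum MMD training stays within $O(\sqrt{\log(e/\delta)/n})$ of the best achievable MMD at every generation.

**Hypothesis selection.** Take $M\ge2$ densities, and let $\phi$ list the indicators of the sets $\{p_\theta>p_\vartheta\}$, as in Devroye and Lugosi (2001). Then $\rho\le\mathrm{TV}$, with equality between members of the model. The triangle inequality and Theorem 5 give, with probability at least $1-\delta$,
$$
\sup_{t\ge0}\mathrm{TV}(P_{\theta_t},P^\star)\le3\min_\theta\mathrm{TV}(P_\theta,P^\star)+O\Big(\sqrt{\log(M/\delta)/n}\Big).
$$
The factor 3 is optimal for proper learners even without synthetic data (Bousquet, Kane and Moran, 2019).

## 6 Conclusion

When data accumulate, every dominated family can be learned without collapse. The minimax rate survives with no loss in sample size, and the worst-case price at each generation is a factor 2 in accuracy. Regularity conditions are needed for particular estimators, such as maximum likelihood, but not for the problem itself.

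Three questions remain. The best constant in Theorem 2(b) lies between 2 and 4. Theorems 1–3 concern a fixed real sample, and we do not know whether they extend to the open workflow, or to batches generated by older models. Finally, it would be useful to know in which models the rate of Theorem 2 can be attained in polynomial time.

## Appendix A. Technical preliminaries

### A.1 A supermartingale for the leading set

The following lemma combines the "be the leader" argument of online learning (Kalai and Vempala, 2005) with Ville's inequality.

**Lemma 1.** *Let $m_t$ be nonzero finite random measures on $\Theta_0$, adapted to a filtration $(\mathcal F_t)$. Let $A_t$ be an $\mathcal F_t$-measurable maximizer of $m_t$ over a fixed family of sets that contains all singletons. Let $B\subseteq\Theta_0$ be $\mathcal F_0$-measurable. Suppose that $m_{t+1}(A_t)>0$ almost surely and*
$$
\mathsf E\Big[\frac{m_{t+1}(B)}{m_{t+1}(A_t)}\,\Big|\,\mathcal F_t\Big]\le\frac{m_t(B)}{m_t(A_t)}=:\Phi_t .
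\tag{6}
$$
*Then, given $\mathcal F_0$, the sequence $\Phi_t$ is a nonnegative supermartingale, and*
$$\mathsf P(A_t\subseteq B\text{ for some }t\mid\mathcal F_0)\le1\wedge\Phi_0.$$

*Proof.* Since $m_{t+1}(A_{t+1})\ge m_{t+1}(A_t)$, inequality (6) gives $\mathsf E[\Phi_{t+1}\mid\mathcal F_t]\le\Phi_t$. If $A_t\subseteq B$, then $\Phi_t\ge1$. Ville's inequality bounds the conditional probability of $\{\sup_t\Phi_t\ge1\}$ by $\Phi_0$. ∎

### A.2 Properties of the contrast

For a density $p$, write $k_p$ for the function (1) and $\mathsf E_p$ for expectation under $p$. For two densities $p$ and $q$, put
$$
\sigma=\frac{2+p}{2+q},\qquad \Delta(p,q)=\int(\sigma-1-\log\sigma)\,d\lambda\ge0 .
$$
Part (a) of the next lemma is a strict form of the central condition of van Erven et al. (2015).

**Lemma 2.** *Let $p$ be a density.*

*(a) $\mathsf E_p(k_q/k_p)\le e^{-\Delta(p,q)}$ for every density $q$.*

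*(b) $\inf\{\Delta(p,q):\mathrm{TV}(p,q)>\varepsilon\}>0$ for every $\varepsilon>0$.*

*(c) If densities $q_j$ converge to $p$ in $L_1(\lambda)$, then $\mathsf E_p(k_p/k_{q_j})\to1$.*

*Proof.* (a) Let $\alpha=\sigma(1+q)/(1+p)$, which takes values in $[1/2,2]$. The functions $\sigma$ and $\log\sigma$ are integrable, and
$$
\frac{k_q}{k_p}=\alpha\exp\Big\{\int(\log\alpha+\log\sigma)\,d\lambda\Big\},
\qquad (1+p)\alpha+\sigma=2+p .
$$
Applying $\log u\le u-1$ twice gives
$$
\log\int p\alpha\,d\lambda+\int\log\alpha\,d\lambda\le\int(1+p)(\alpha-1)\,d\lambda=\int(1-\sigma)\,d\lambda .
$$
Adding $\int\log\sigma\,d\lambda$ to both sides proves (a).

(b) Suppose that $\Delta(p,q_j)\to0$. Then $(2+p)/(2+q_j)\to1$ in $\lambda$-probability, and hence $q_j\to p$ in $\lambda$-probability. By Scheffé's lemma, $q_j\to p$ in $L_1(\lambda)$.

(c) The function $u\mapsto\log\{(2+u)^2/(1+u)\}$ is 1-Lipschitz on $[0,\infty)$, so the exponential factors in (1) converge. The ratio of the other factors is bounded by 2 and tends to 1 in probability under $p$. Bounded convergence completes the proof. ∎

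### A.3 Construction of the prior

Theorems 2 and 3 need a prior whose posterior inherits the guarantee of a given estimator at every parameter. Related questions were studied by Hoffmann, Rousseau and Schmidt-Hieber (2015) for contraction rates, and by Müller and Norets (2016), who tune a prior to obtain coverage. We prove the form that we need by adding prior mass wherever the guarantee fails.

**Lemma 3.** *Assume Condition 1, and let $I$ be a set of sample sizes. For $n\in I$, let $\ell_n:\Theta_0\times\mathbb X^n\to[0,\infty]$ be measurable, with $\mathsf E_\theta\ell_n(\theta,X^n)\le\delta_n<\infty$ for all $\theta\in\Theta_0$. Let $\tau_n>0$ satisfy*
$$\kappa:=\sum_{n\in I}h(\delta_n)/\tau_n<1.$$
*Then some prior with full support on $\Theta_0$ satisfies*
$$
\sup_{\theta^\star\in\Theta}\mathsf E_{\theta^\star}\Big[1\wedge\sum_{\theta\in\Theta_0}\Pi_n(\theta)\,\ell_n(\theta,X^n)\Big]\le\tau_n,\qquad n\in I.
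$$

*Proof.* For a finite measure $\mu$ with full support on $\Theta_0$, define
$$
m_n^\mu=\sum_\theta\mu(\theta)L_n(\theta),\qquad
g_n^\mu=\sum_\theta\mu(\theta)L_n(\theta)\ell_n(\theta,\cdot),\qquad
R_n(\vartheta,\mu)=\mathsf E_\vartheta\big[1\wedge g_n^\mu/m_n^\mu\big].
$$
Then $\int m_n^\mu\,d\lambda^n=\mu(\Theta_0)$ and $\int g_n^\mu\,d\lambda^n\le\delta_n\mu(\Theta_0)$, so both functions are finite almost everywhere. Also $m_n^\mu>0$ almost surely under $P_\vartheta^n$ for $\vartheta\in\Theta_0$, and hence for all $\vartheta\in\Theta$ by density. By monotone and bounded convergence, $R_n(\vartheta,\cdot)$ is continuous along increasing sequences of measures with bounded mass. It is also continuous in the mass of any one point.

List the pairs in $I\times\Theta_0$ as $(n_j,\vartheta_j)$, $j\ge1$, so that each pair occurs infinitely often. Start from any probability $\mu_1$ with full support. In stage $j$, add mass to $\vartheta_j$ at unit speed until $R_{n_j}(\vartheta_j,\mu)\le\tau_{n_j}$ for the first time. Let $\mu_s$ be the measure when the total mass is $s$, and let $\vartheta(s)$ be the point then receiving mass.

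Let $S$ be a total mass reached during some stage. Let $T_n$ be the amount of mass added up to then in stages with $n_j=n$. For almost every sample, $s\mapsto m_n^{\mu_s}$ is piecewise linear on $[1,S]$ with derivative $L_n(\vartheta(s))$. Moreover $g_n^{\mu_s}\le g_n^{\mu_S}$. Tonelli's theorem and the substitution $v=m_n^{\mu_s}$ therefore give
$$
\begin{aligned}
\tau_nT_n&\le\int_1^SR_n(\vartheta(s),\mu_s)\,ds
\le\int\!\!\int_0^{m_n^{\mu_S}}\Big(1\wedge\frac{g_n^{\mu_S}}{v}\Big)\,dv\,d\lambda^n\\
&=\int m_n^{\mu_S}\,h\big(g_n^{\mu_S}/m_n^{\mu_S}\big)\,d\lambda^n\le S\,h(\delta_n).
\end{aligned}
$$
The last step is Jensen's inequality for the probability density $m_n^{\mu_S}/S$. Dividing by $\tau_n$ and summing over $n$ gives $S-1\le\kappa S$.

Thus the total mass never exceeds $1/(1-\kappa)$. Every stage ends, and the measures increase to a finite limit $\mu$. Each pair $(n,\vartheta)$ meets its constraint at the end of infinitely many stages, so $R_n(\vartheta,\mu)\le\tau_n$ on $I\times\Theta_0$.

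The integrand in $R_n$ lies in $[0,1]$ and does not depend on $\vartheta$. By density in total variation, the bound extends to all of $\Theta$. Normalizing $\mu$ gives the prior. ∎

### A.4 Smoothed norms

The use of smooth norms for martingale bounds follows Pinelis (1994).

**Lemma 4.** *In cases (H) and (F), the function $\psi_a$ is 1-Lipschitz. For $a'\ge a>0$ and $z,\zeta\in E$,*
$$
\|z\|\le\psi_a(z)\le\|z\|+a,\qquad \psi_{a'}(z)\le\psi_a(z)+a'-a,
$$
$$
\psi_a(z+\zeta)\le\psi_a(z)+\nabla\psi_a(z)\,\zeta+\frac{D}{2a}\|\zeta\|^2 .
$$

*Proof.* The bounds on $\psi_a(z)$ are immediate. In case (H), the gradient is $z/\psi_a(z)$, the Hessian is at most $1/a$ times the identity, and the derivative in $a$ is at most 1.

In case (F), consider the distribution on the $2J$ signed coordinates with weights proportional to $e^{\pm Dz_j/a}$. The first derivative of $\psi_a$ in the direction $\zeta$ is the mean of $\pm\zeta_j$. The second is $D/a$ times its variance. The derivative in $a$ is the entropy of this distribution divided by $D$, which lies in $[0,1]$. ∎

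## Appendix B. Proofs

### B.1 Proof of Theorem 1

Let $\mathcal F_t=\sigma(X^{N_t})$ and $m_t(\theta)=\pi(\theta)K_{N_t}(\theta)$. Take the family of singletons in Lemma 1, so that $A_t=\{\theta_t\}$, and let
$$B=\{\theta\in\Theta_0:\mathrm{TV}(P_\theta,P_{\theta^\star})>\varepsilon\}.$$
Given $\mathcal F_t$, the next batch is an independent sample from $P_{\theta_t}$. Lemma 2(a) therefore gives
$$
\mathsf E\Big[\frac{m_{t+1}(B)}{m_{t+1}(\theta_t)}\,\Big|\,\mathcal F_t\Big]
=\sum_{\theta\in B}\frac{m_t(\theta)}{m_t(\theta_t)}\Big(\mathsf E_{\theta_t}\frac{k_\theta}{k_{\theta_t}}\Big)^{N_{t+1}-N_t}\le\Phi_t .
$$
By Lemma 1, the probability in the theorem is at most $\mathsf E(1\wedge\Phi_0)\le\mathsf E\,\Phi_0^{1/2}$.

By Lemma 2(b), there is $b>0$ with $\Delta(p_{\theta^\star},p_\theta)\ge b$ for all $\theta\in B$. By Lemma 2(c), some $\theta'\in\Theta_0$ satisfies $\mathsf E_{\theta^\star}(k_{\theta^\star}/k_{\theta'})\le e^{b/2}$. Since $m_0(\theta_0)\ge m_0(\theta')$, we have $\Phi_0\le UW/\pi(\theta')$, where
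$$
U=\sum_{\theta\in B}\pi(\theta)\frac{K_n(\theta)}{K_n(\theta^\star)},\qquad W=\frac{K_n(\theta^\star)}{K_n(\theta')} .
$$
Here $\mathsf EU\le e^{-nb}$ by Lemma 2(a), and $\mathsf EW\le e^{nb/2}$. The Cauchy–Schwarz inequality gives $\mathsf E\,\Phi_0^{1/2}\le\pi(\theta')^{-1/2}e^{-nb/4}$. ∎

### B.2 Proof of Theorem 2

Let $\ell_n(\theta,x)$ be the probability, over the randomization of $\hat\theta$, that $d(\hat\theta,\theta)>\varepsilon$ when $X^n=x$. Apply Lemma 3 with $I=\{n\}$, $\delta_n=\delta$ and $\tau_n=\frac32h(\delta)$. For the resulting prior, put
$$
G=\{\theta\in\Theta_0:d(\hat\theta,\theta)\le\varepsilon\},\qquad B=\Theta_0\setminus G,\qquad u=\Pi_n(B).
$$
Then $\mathsf E_{\theta^\star}u\le\frac32h(\delta)$ for every $\theta^\star$. The estimator $\hat\theta$ is evaluated on the real data, and the learner never computes it.

Let $\mathcal F_t$ be generated by $X^{N_t}$ and the randomization of $\hat\theta$. Put $m_t(\theta)=\pi(\theta)L_{N_t}(\theta)$ and $A_t=\hat A_{N_t}$. The measures $m_t$ are almost surely finite, because the law of the corpus is dominated by $\lambda^{N_t}$. They are almost surely nonzero: this was shown for $t=0$ in Lemma 3, and it follows for later $t$ by induction from the next step.

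Given $\mathcal F_t$, average over the draw $\theta_t$. The next batch then has density $m_{t+1}(A_t)/m_t(A_t)$, regarded as a function of that batch. Hence $m_{t+1}(A_t)>0$ almost surely, and
$$
\mathsf E\Big[\frac{m_{t+1}(B)}{m_{t+1}(A_t)}\,\Big|\,\mathcal F_t\Big]
\le\int\frac{m_{t+1}(B)}{m_t(A_t)}\,d\lambda^{N_{t+1}-N_t}=\Phi_t .
$$
So Lemma 1 applies. The set $G$ has diameter at most $2\varepsilon$, which gives $m_0(A_0)\ge m_0(G)$. Therefore
$$
1\wedge\Phi_0\le1\wedge\frac{u}{1-u}\le2u .
$$

For part (a), note that $\mathsf P(\theta_t\in B\mid\mathcal F_t)=m_t(A_t\cap B)/m_t(A_t)\le\Phi_t$. The supermartingale property gives $\mathsf P(\theta_t\in B\mid\mathcal F_0)\le1\wedge\Phi_0\le2u$. If $\theta_t\in G$ and $d(\hat\theta,\theta^\star)\le\varepsilon$, then $d(\theta_t,\theta^\star)\le2\varepsilon$.

For part (b), Lemma 1 shows that every $A_t$ meets $G$, with conditional probability at least $1-2u$. On that event $d(\theta_t,\hat\theta)\le3\varepsilon$ for all $t$.

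In both parts the total failure probability is at most $\delta+2\,\mathsf Eu\le4h(\delta)$. ∎

### B.3 Proof of Theorem 3

Let $G_N=\{\theta\in\Theta_0:d(\hat\theta_N(X^N),\theta)\le\varepsilon_N\}$, and define
$$
\ell_n(\theta,X^n)=(n^2+2)\,\mathbf 1\{\theta\notin G_n\}+3\sum_{N>n^2}P_\theta^N(\theta\notin G_N\mid X^n).
$$
By (5), $\mathsf E_\theta\ell_n\le4Cn^{-3}$. Choose a constant $C_1>\sum_nn\,h(4Cn^{-3})$; the series converges. Apply Lemma 3 with $I=\mathbb N$ and $\tau_n=C_1/n$.

Write $m_N=\sum_\theta\pi(\theta)L_N(\theta)$. Under the posterior learner, each batch has conditional density $m_{N_{t+1}}/m_{N_t}$ given the corpus. Hence, given $X^n$, the synthetic part of $X^{N_t}$ has density $m_{N_t}/m_n$. It follows that $\Pi_{N_t}(G_n^c)$ is a martingale. It also follows that, for $N=N_t$,
$$
\mathsf E[\Pi_N(G_N^c)\mid X^n]=\sum_\theta\Pi_n(\theta)\,P_\theta^N(\theta\notin G_N\mid X^n)=:e_N .
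$$
Consider the following events, with their conditional probabilities given $X^n$.

1. Some $t$ with $N_t\le n^2$ has $\theta_t\notin G_n$. There are at most $n^2$ such $t$, so the probability is at most $n^2\,\Pi_n(G_n^c)$.
2. Some $t$ has $\Pi_{N_t}(G_n^c)\ge1/2$. By Ville's inequality, the probability is at most $2\,\Pi_n(G_n^c)$.
3. Some $t$ with $N_t>n^2$ has $\theta_t\notin G_{N_t}$ or $\Pi_{N_t}(G_{N_t}^c)\ge1/2$. By the union bound and Markov's inequality, the probability is at most $3\sum_{t:N_t>n^2}e_{N_t}$.

Their union has conditional probability at most $1\wedge\sum_\theta\Pi_n(\theta)\ell_n(\theta,X^n)$. By Lemma 3, its probability is at most $C_1/n$.

Suppose that none of these events occurs and that $d(\hat\theta_n,\theta^\star)\le\varepsilon_n$. Every point of $G_n$ is then within $2\varepsilon_n$ of $\theta^\star$, which settles the generations with $N_t\le n^2$. If $N_t>n^2$, then $G_n$ and $G_{N_t}$ both have posterior mass above $1/2$, so they intersect. Since $\theta_t\in G_{N_t}$, we obtain $d(\theta_t,\theta^\star)\le2\varepsilon_{n^2}+2\varepsilon_n$. The theorem follows with $C'=C_1+C$. ∎

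### B.4 Proof of Theorem 4

The model consists of two clusters, each with a center and 20 leaves. Rare tags reveal the cluster. The tags are arranged so that they cancel when a leaf is pooled with its center.

*The model.* Let $n$ be large, $r=n^{-2/3}$ and $w=n^{-5/6}$. The sample space has 42 ordinary symbols $a_j,b_j$, $0\le j\le20$, and four tags $1,2,3,4$. Let $U$ be uniform on the ordinary symbols, and let $v_j=\delta_{a_j}-\delta_{b_j}$. For $i\in\{0,1\}$ and $1\le j\le20$, put
$$
R_{i0}=U+2ir\,v_0,\qquad R_{ij}=R_{i0}+r\,v_j .
$$
Let $T_{ij}$ be uniform on the following pair of tags.

| | center, $j=0$ | leaf, $j\ge1$ |
|---|---|---|
| $i=0$ | $\{3,4\}$ | $\{1,2\}$ |
| $i=1$ | $\{2,4\}$ | $\{1,3\}$ |

The model is $P_{ij}=(1-w)R_{ij}+wT_{ij}$, for $i\in\{0,1\}$ and $0\le j\le20$. A leaf is at distance $\varepsilon:=(1-w)r+w$ from its center. Its distance from every other member of the model is at least $2(1-w)r$. Since $w/r\to0$, this exceeds $(2-\eta)\varepsilon$ for large $n$.

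*Part (a).* Both tags of the true distribution appear in the sample with probability at least $1-2(1-w/2)^n$, which tends to 1. They identify $i$. The estimator that returns the center $(i,0)$ then has error at most $\varepsilon$.

*Part (b).* Draw $\theta^\star=(i,j)$ uniformly from the 40 leaves. Call generation $t$ successful if $\theta_t\in\{(i,0),(i,j)\}$. An unsuccessful generation has error at least $(2-\eta)\varepsilon$.

Modify the process by replacing every $R_{ij}$ with $U$ when sampling. The Kullback–Leibler divergence per observation is $O(r^2)$. By the chain rule and Pinsker's inequality, the joint law of $(\theta^\star,X^{2n},\theta_0,\theta_1)$ changes by $O(r\sqrt n)=o(1)$ in total variation. In the modified process the outputs are independent of $j$, so $\mathsf P\{\theta_t=(i,j)\}\le1/20$ for $t=0,1$.

It remains to bound $\mathsf P\{\theta_0=\theta_1=(i,0)\}$. This is at most the probability that $\theta_1=(i,0)$ when the second batch is always drawn from the center $(i,0)$.

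In that experiment, the first batch supplies two of the tags and the second supplies the other two. Le Cam's inequality bounds the total variation distance between $\mathrm{Bin}(n,w)$ and $\mathrm{Poisson}(nw)$ by $nw^2$. So, for either value of $i$, the four tag counts are within $2nw^2=o(1)$ of four independent $\mathrm{Poisson}(nw/2)$ variables. Given these counts, the remaining observations are an independent sample from $U$. The laws of the unordered corpus under $i=0$ and $i=1$ therefore differ by $o(1)$. Hence $\theta_1=(i,0)$ has probability at most $1/2+o(1)$.

Altogether, both generations succeed with probability at most $1/10+1/2+o(1)$. This is at most $2/3$ for large $n$, uniformly over learners. One of the two generations therefore fails with probability at least $1/6$ on average over the leaves, and hence for some leaf. ∎

### B.5 Proof of Theorem 5

For $N\ge n$, let $Q_N$ be the model in use once $N$ observations have been collected and any retraining has been done. Put
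$$
V_N=\{F_N(P^\star)+F_N(Q_N)\}/N .
$$
Lemma 4 and the triangle inequality give $\rho(Q_N,P^\star)\le V_N$. We show that $V_N$ is a supermartingale up to a summable drift.

*One step.* Let $R\in\{P^\star,Q_N\}$ be the conditional law of $X_{N+1}$. The vector $\zeta=\phi(X_{N+1})-R\phi$ has conditional mean zero and norm at most 2. For $Q\in\{P^\star,Q_N\}$, the argument of $\psi$ in $F_N(Q)$ changes by $(R\phi-Q\phi)+\zeta$, and the smoothing parameter increases by at most $\frac12\sqrt{D/N}$. Expanding in $\zeta$ by Lemma 4 gives
$$
F_{N+1}(Q)\le F_N(Q)+\rho(R,Q)+\tfrac52\sqrt{D/N}+\xi^Q_{N+1},
$$
where $\xi^Q_{N+1}$ is a martingale difference bounded by 2.

For either choice of $R$,
$$\rho(R,P^\star)+\rho(R,Q_N)=\rho(P^\star,Q_N)\le V_N.$$
Whether or not the model is retrained, (3) gives $F_{N+1}(Q_{N+1})\le F_{N+1}(Q_N)+\sqrt{D/N}$. Adding these inequalities and dividing by $N+1$ yields
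$$
V_{N+1}\le V_N+\frac{6\sqrt{D/N}+\xi_{N+1}}{N+1},
\tag{7}
$$
where $\xi_{N+1}$ is a martingale difference bounded by 4. Since $\sum_{N\ge n}N^{-1/2}(N+1)^{-1}\le2n^{-1/2}$, the deterministic terms in (7) sum to at most $12\sqrt{D/n}$.

*The initial value.* Apply Lemma 4 with $a=\sqrt{Dn}$ to the real observations, one at a time. This gives
$$F_n(P^\star)\le3\sqrt{Dn}+\tfrac12\sum_{i\le n}\xi_i,$$
where the $\xi_i$ are martingale differences bounded by 4. By (3) and the Lipschitz property,
$$F_n(Q_n)\le F_n(P^\star)+n\inf_\theta\rho(P_\theta,P^\star)+n^{-1/2}.$$
Hence
$$
V_n\le\inf_\theta\rho(P_\theta,P^\star)+7\sqrt{D/n}+\frac1n\sum_{i\le n}\xi_i .
\tag{8}
$$

*Conclusion.* Combining (7) and (8), for all $N\ge n$,
$$
\rho(Q_N,P^\star)\le\inf_\theta\rho(P_\theta,P^\star)+19\sqrt{D/n}+\sum_{i\le N}\frac{\xi_i}{\max(i,n)} .
$$
The last sum is a martingale, and the squared bounds on its increments add up to at most $32/n$. By the maximal Azuma–Hoeffding inequality, it ever exceeds $x$ with probability at most $e^{-nx^2/64}$. Taking $x=8\sqrt{\log(1/\delta)/n}$ completes the proof. ∎
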